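# Functional Equivalence of Synchronized Weighted Tree Automata, One Branch at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla et al. reduce the verification of size-parameterized quantum circuits to functional equivalence and inclusion of synchronized weighted tree automata (SWTAs), and show that both problems are decidable in EXPSPACE. We give a short, self-contained proof of this theorem. When "undefined" is treated as an absorbing number, an SWTA can be evaluated linearly along a single branch, and one pigeonhole argument bounds the length of a counterexample. No auxiliary automaton or invariant computation is needed. Running the same evaluation modulo a guessed integer improves the bound: both problems are PSPACE-complete.

## 1 Introduction

A quantum algorithm usually describes one circuit for each input size, so its correctness is a statement about infinitely many circuits. Abdulla, Chen, Hečko, Holík, Lengál, Lin, and Thinniyam [1] check such statements using SWTAs. An SWTA $\mathcal A$ defines a partial function $[\![\mathcal A]\!]$ from words to trees of amplitudes. Their verification tasks end in a test of *functional equivalence*, $[\![\mathcal A]\!]=[\![\mathcal B]\!]$, or *functional inclusion*, $[\![\mathcal A]\!]\subseteq[\![\mathcal B]\!]$. The theorem behind the framework says that these tests are decidable in EXPSPACE. They are also PSPACE-hard [1, Section 5.3].

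The proof in [1] handles domains and values separately. It builds and compares two domain automata, and then builds a difference SWTA. It combines two subset constructions over that SWTA into a linear transition system, to which it applies Karr's algorithm. We replace these constructions by two observations, and add a third to sharpen the result.

**First, one branch is enough to evaluate an SWTA, including its domain.** Write $\bot$ for "undefined" and put $0\cdot\bot=\bot$. Then $y+0\cdot z$ means "$y$, provided that $z$ is defined". In this way, definedness conditions become linear expressions (Section 4.1).

**Second, a shortest counterexample is at most exponentially long.** None of the vectors computed along it can be a linear combination of earlier ones. With $n$ states in total, it therefore has fewer than $(n+1)2^n$ steps. The theorem of [1] follows by exhaustive search (Section 4.2).

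**Third, a counterexample can be checked modulo a small integer.** This removes the obstacle to polynomial space noted in [1], namely that amplitudes may need exponentially many bits (Section 4.3).

The theorem in [1] also characterizes the two problems through its linear transition system. Our proof does not use this characterization. We prove it in Appendix A, with three corrections that its definitions require.

## 2 Branches and Undefined Values

We begin with an example. Consider an automaton with one letter $\sigma$, states $r,p,s$, and transitions

$$r\to(2p,\;0s),\qquad p\to(p,\;3p).$$

A transition lists the combinations of states that produce the left and the right subtree. The states $p$ and $s$ are leaf states, and $s$ has no transition.

On the word $\sigma$, the state $r$ produces the tree with leaves $2,0$. On $\sigma\sigma$ it produces nothing, because its right subtree needs $s$ to read $\sigma$. The coefficient $0$ does not lift this requirement.

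The failure occurs on the right, but we can detect it while computing only leftmost leaves. Keep one value for each of $r,p,s$, and move upwards by the rule

$$(v_r,v_p,v_s)\mapsto(2v_p+0\cdot v_s,\;v_p,\;\bot).$$

Starting at the leaves, we obtain $(\bot,1,1)$, then $(2,1,\bot)$, then $(\bot,1,\bot)$. The first coordinate reports both the amplitude $2$ and the later failure.

## 3 Formal Definitions

*Basics.* A *linear form* $\ell$ over a finite set $Q$ is a formal sum $\sum_{p\in\mathrm{st}(\ell)}\ell[p]\,p$, where $\emptyset\ne\mathrm{st}(\ell)\subseteq Q$. Its *weights* $\ell[p]$ are complex numbers and may be zero.

*Trees.* Trees are perfect and binary. Their inner nodes carry symbols of a finite alphabet $\Gamma$, and their leaves carry complex numbers. The leaves of a tree of height $h$ are addressed by the words $x\in\{0,1\}^h$. Trees with the same height and inner labels are added and scaled leaf by leaf.

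*Automata.* An SWTA [1] is a tuple $\mathcal A=\langle Q,\delta,\Omega,r,E\rangle$ with finite sets of states $Q$ and colors $\Omega$, a root state $r\in Q$, and leaf states $E\subseteq Q$. Put $\Sigma=\Gamma\times\Omega$. The partial function $\delta$ maps $Q\times\Sigma$ to pairs of linear forms over $Q$. For $q\in Q$ and $w\in\Sigma^*$, the tree $[\![q]\!](w)$ is given as follows.

1. $[\![q]\!](\epsilon)$ is the single leaf $1$ if $q\in E$, and is undefined otherwise.
2. If $\sigma=\langle a,c\rangle$ and $\delta(q,\sigma)=(\ell_0,\ell_1)$, then $[\![q]\!](\sigma w)$ has root label $a$ and subtrees
$$t_b=\sum_{p\in\mathrm{st}(\ell_b)}\ell_b[p]\cdot[\![p]\!](w),\qquad b=0,1.$$
It is undefined if $\delta(q,\sigma)$, or any tree in either sum, is undefined.

By induction, $w$ alone determines the height and inner labels of every defined tree $[\![q]\!](w)$. Thus the sums make sense, and two trees produced on the same word can differ only in their leaves. We set $[\![\mathcal A]\!]=[\![r]\!]$. Inclusion of partial functions means inclusion of their graphs.

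*Weights.* Space bounds require a finite encoding of the weights. We take them from $\mathbb Z[\theta]$, where the algebraic integer $\theta$ is given in the input by the coefficient list of its minimal polynomial. Each weight is given by a straight-line program over $1,\theta,+,-,\times$. Elements of $\mathbb Z[\theta]$ are stored as their integer coordinates in the basis of powers of $\theta$. This covers the encoding of [1], as well as rational weights, after a rescaling (Appendix B).

## 4 Functional Equivalence and Inclusion Checking

Fix SWTAs $\mathcal A$ and $\mathcal B$ with roots $r_A$ and $r_B$. We may assume that they share $\Sigma$ and have disjoint states. Let $Q$, $\delta$, and $E$ be the unions of their respective components, and let $n=|Q|$.

### 4.1 Evaluation Along a Branch

Let $\mathbb C_\bot=\mathbb C\cup\{\bot\}$, where every sum or product involving $\bot$ equals $\bot$. Let $V=\mathbb C_\bot^Q$, with coordinatewise operations. For a linear form $\ell$ and $v\in V$, write $\ell(v)=\sum_{p\in\mathrm{st}(\ell)}\ell[p]\,v[p]$.

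The *initial vector* $e\in V$ is $1$ on $E$ and $\bot$ elsewhere. For $\sigma\in\Sigma$ and $b\in\{0,1\}$, define the *step* $T_{\sigma,b}\colon V\to V$ by

$$
T_{\sigma,b}(v)[q]=
\begin{cases}
\ell_b(v)+0\cdot\ell_{1-b}(v)&\text{if }\delta(q,\sigma)=(\ell_0,\ell_1),\\
\bot&\text{if }\delta(q,\sigma)\text{ is undefined.}
\end{cases}
$$

Finally, put

$$
f(v)=v[r_A],\qquad
g(v)=
\begin{cases}
v[r_B]&\text{for equivalence,}\\
v[r_B]+0\cdot v[r_A]&\text{for inclusion.}
\end{cases}
$$

A *counterexample* is a sequence of steps that takes $e$ to a vector $v$ with $f(v)\ne g(v)$.

**Lemma 4.1.** *Functional equivalence, respectively inclusion, fails if and only if there is a counterexample.*

*Proof.* For $|x|=|w|$, let $v_{w,x}[q]$ be leaf $x$ of $[\![q]\!](w)$, or $\bot$ if that tree is undefined. The two clauses of the semantics give

$$v_{\epsilon,\epsilon}=e,\qquad v_{\sigma w,\,bx}=T_{\sigma,b}(v_{w,x}).$$

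Indeed, both sides of the second equation are $\bot$ at $q$ exactly when the transition is missing or mentions a state undefined on $w$. Otherwise, both equal leaf $x$ of $t_b$. So the vectors reachable from $e$ are precisely the $v_{w,x}$.

For equivalence, $f$ and $g$ agree on all these vectors exactly when, on each word, the two automata are both undefined or produce the same leaves. For inclusion, the term $0\cdot v[r_A]$ makes the equation hold when $[\![\mathcal A]\!](w)$ is undefined, and has no effect otherwise. ∎

### 4.2 Short Counterexamples

A *combination* is a nonempty finite sum $\sum_i c_iv_i$ with $c_i\in\mathbb C$. Call a map $F$ from $V$ to $V$ or to $\mathbb C_\bot$ *linear* if $F(\sum_i c_iv_i)=\sum_i c_iF(v_i)$ for every combination.

The coordinate maps and the constant $\bot$ are linear. Combinations of linear maps into $\mathbb C_\bot$ are linear too, because

$$\sum_k a_k\sum_i c_i z_{ki}=\sum_i c_i\sum_k a_k z_{ki}.$$

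Here both sides are $\bot$ if some $z_{ki}$ is $\bot$, and otherwise the identity holds in $\mathbb C$. Hence $f$, $g$, the steps, and their compositions are all linear.

**Lemma 4.2.** *A shortest counterexample has fewer than $(n+1)2^n$ steps.*

*Proof.* Let it visit $e=v_0,v_1,\dots,v_h$, and suppose that $h\ge(n+1)2^n$. By the pigeonhole principle, some $n+2$ of these vectors have $\bot$ in exactly the same coordinates. They lie in an ordinary vector space of dimension at most $n$. Going through them in order, their span can grow at most $n$ times after the first one. Hence, for some $j$,

$$v_j=\sum_{i\in I}c_iv_i,\qquad\emptyset\ne I\subseteq\{0,\dots,j-1\}.$$

Let $U$ be the composition of the last $h-j$ steps, so that $v_h=U(v_j)$. For $i\in I$, the vector $U(v_i)$ is reachable in $i+h-j<h$ steps, so $f$ and $g$ agree on it. By linearity,

$$f(v_h)=\sum_{i\in I}c_i\,f(U(v_i))=\sum_{i\in I}c_i\,g(U(v_i))=g(v_h),$$

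a contradiction. ∎

**Theorem 4.3** (Abdulla et al. [1]). *Functional equivalence and inclusion of SWTAs are decidable in EXPSPACE.*

*Proof.* Try all sequences of $h<(n+1)2^n$ steps. By Lemmas 4.1 and 4.2, this decides the problem. It remains to bound the numbers that occur.

Let $N\ge n$ be the input size. For $y\in\mathbb Z[\theta]$, let $\|y\|$ be the largest absolute column sum of the matrix of multiplication by $y$. This norm is submultiplicative and bounds the coordinates of $y$. We have $\|\theta\|\le2^N$, and each instruction of a straight-line program at most squares the current bound. So the weights have norm at most $2^{N2^N}$.

A step therefore multiplies the bound on the defined entries by at most $n2^{N2^N}\le2^{4^N}$. Since $h<4^N$, all defined entries satisfy

$$\|v[q]\|<2^L,\qquad\text{where }L=16^N.\tag{1}$$

They thus fit into exponential space. ∎

*Remark 4.4.* The two lemmas hold for arbitrary complex weights, and linearity also yields a deterministic procedure in the unit-cost model. Store $e$ and apply every step to every stored vector. Store each result unless it is a combination of stored vectors with the same $\bot$-coordinates. At most $(n+1)2^n$ vectors are stored. By induction, every reachable vector is a combination of them, so it suffices to test $f=g$ on them. With bases kept in echelon form, this takes $O(|\Sigma|\,n^3\,2^n)$ arithmetic operations and zero tests.

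### 4.3 Polynomial Space

**Theorem 4.5.** *Functional equivalence and inclusion of SWTAs are PSPACE-complete.*

*Proof.* (PSPACE-membership) With $L$ as in (1), guess an integer $m$ with $2\le m\le2L+1$. It has $O(N)$ bits. Evaluate the weights with all coordinates reduced modulo $m$. Starting from $e$, guess fewer than $(n+1)2^n$ steps, one at a time. Keep only a counter and the current vector modulo $m$, with $\bot$ as a separate symbol. Accept if the final values of $f$ and $g$ differ. This uses polynomial space.

Reduction modulo $m$ respects sums and products and does not change which entries are $\bot$. So an accepting run has found a counterexample.

Conversely, let a shortest counterexample end in $v$. If one of $f(v)$ and $g(v)$ is $\bot$, every $m$ detects it. Otherwise, by (1), some coordinate $z$ of $f(v)-g(v)$ satisfies $0<|z|<2^{L+1}\le4^L$. We need an $m$ in the allowed range that does not divide $z$.

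Let $\Lambda=\operatorname{lcm}(1,\dots,2L+1)$. Following Nair [12], observe that

$$0<\int_0^1t^L(1-t)^L\,dt=\sum_{k=0}^{L}\binom Lk\frac{(-1)^k}{L+k+1}\le4^{-L}.$$

Multiplying the sum by $\Lambda$ gives a positive integer, so $\Lambda\ge4^L>|z|$. The required $m$ therefore exists.

Failure can thus be recognized in nondeterministic polynomial space. This class equals PSPACE by Savitch's theorem [13], and PSPACE is closed under complement.

(PSPACE-hardness) As in [1], we encode a word automata problem in the domain. It is PSPACE-complete to decide whether a given list of complete DFAs over an alphabet $\Omega$ accept a common word [11].

Take $\Gamma=\{a\}$. Let $\mathcal A$ consist of the disjoint state sets of the DFAs and a fresh root $r$. Its leaf states are the final states of the DFAs. For $c\in\Omega$, put

$$\delta(q,\langle a,c\rangle)=(q',q'),\qquad\delta(r,\langle a,c\rangle)=(\ell,\ell),$$

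where $q'$ is the $c$-successor of the DFA state $q$, and $\ell$ is the sum of the initial states. Then $[\![\mathcal A]\!](\epsilon)$ is undefined, and $[\![\mathcal A]\!](\sigma w)$ is defined exactly when all the DFAs accept the color sequence of $w$.

Let $\mathcal B$ have no transitions and no leaf states. Equivalence and inclusion each hold exactly when the DFAs accept no common word. ∎

## 5 Related Work

*Automata for Quantum Circuits.* The closest work is [1], to which the model, Theorem 4.3, and PSPACE-hardness are due. We know of no other proof of Theorem 4.3 and of no earlier PSPACE upper bound. Blondin et al. [3] show that language inclusion for the related level-synchronized tree automata is EXPSPACE-complete. Describing amplitudes by weighted word automata goes back at least to Crosswhite and Bacon [5]. Chuklanov [4] combines that description with arithmetic modulo primes to compare circuit generators given as ladder programs.

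*Equivalence by Linear Algebra.* Lemma 4.2 adapts the classical dimension argument for weighted automata, which originates with Schützenberger [14]; see Kiefer's notes [10]. Keeping one space per control state, as Remark 4.4 does per set of $\bot$-coordinates, is the idea of Karr's algorithm [9]. Seidl, Maneth, and Kemper [15] compare top-down tree transducers through the vectors of outputs of all states, relative to a domain automaton. Arithmetic with an absorbing error value appears, for example, in the common meadows of Bergstra and Ponse [2]. Our contribution is to use this arithmetic so that one dimension argument handles both the domains and the amplitudes of SWTAs.

*Polynomial-Space Techniques.* Guessing a long word while evaluating it modulo a small number is a known technique. Guttenberg et al. [7] recently applied it to determinizability of weighted automata. Jecker, Mazowiecki, and Purser [8] obtain polynomial space by running Tzeng's parallel equivalence test [6] on an exponentially large automaton. That approach could also be adapted to SWTAs, at the cost of a product with a domain automaton and parallel linear algebra.

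## A The Zero-Invariant Characterization

The construction in [1] adds a fresh non-leaf root $r$ with the single transition

$$\delta(r,\sigma_0)=(r_A-r_B,\;r_A-r_B)$$

for some $\sigma_0\in\Sigma$. Let $M_{\sigma,b}$ be the complex matrix whose row $q$ lists the weights of $\ell_b$ when $\delta(q,\sigma)=(\ell_0,\ell_1)$. All its other entries are zero.

The linear transition system carries a vector $y$, initially the unit vector of $r$, and a set $G$ of states, initially $\{r\}$. A move $(\sigma,b)$ applies $M_{\sigma,b}$ to $y$. It replaces $G$ by the set of states that occur in either form of the $\sigma$-transitions from $G$. The *targets* are the sets $G\subseteq E$. The system in [1] carries a second set as well, which we omit because it affects neither the moves nor the targets. The *zero invariant* demands that $y$ vanish at every target.

These definitions need three corrections.

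1. A move must be disabled if some member of $G$ has no $\sigma$-transition. Otherwise, words outside the domain can reach a target.
2. The vector must be a row, updated by $y\mapsto yM_{\sigma,b}$. As a column, it is always annihilated by the first move, since $r$ occurs in no linear form.
3. The quantity required to vanish must be the sum of the entries of $y$. Otherwise, two copies of an automaton whose root is a leaf state are declared different after one move. Equivalently, one can multiply by the all-ones matrix before testing $y=0$.

**Theorem A.1.** *With these corrections, $[\![\mathcal A]\!]=[\![\mathcal B]\!]$ holds if and only if the domains are equal and the zero invariant holds. Likewise, $[\![\mathcal A]\!]\subseteq[\![\mathcal B]\!]$ holds if and only if $\operatorname{dom}[\![\mathcal A]\!]\subseteq\operatorname{dom}[\![\mathcal B]\!]$ and the zero invariant holds.*

*Proof.* Write a sequence of moves as a pair $(w,x)$, and let $M_{w,x}$ be the product of its matrices from left to right. Let $\mathbf 1$ be the all-ones column. We have two facts.

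- The moves $(w,x)$ lead from $G$ to a target exactly when $[\![q]\!](w)$ is defined for all $q\in G$.
- If $[\![q]\!](w)$ is defined, its leaf $x$ equals $(M_{w,x}\mathbf 1)[q]$.

Both follow by induction on $|w|$: clause 1 of the semantics is the base case, and clause 2 is the inductive step.

Hence the sums $y\mathbf 1$ that occur at targets are precisely the leaves of the trees produced by $r$. These are the leaves of $[\![\mathcal A]\!](w)-[\![\mathcal B]\!](w)$ for $w$ in both domains. The invariant therefore says that the two functions agree wherever both are defined. Adding the condition on the domains gives each claim. ∎

## B Complex Number Representation

Multiplying every weight of both automata by the same $\lambda\ne0$ preserves their domains and multiplies each tree $[\![q]\!](w)$ by $\lambda^{|w|}$. It therefore preserves equivalence and inclusion. For weights in $\mathbb Q(\theta)$ given by rational coordinates, the product of all denominators is a suitable $\lambda$.

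In [1, Appendix D], a weight is an integer tuple $(a_0,\dots,a_{s-1},k)$ with $k\ge0$, which denotes

$$(\sqrt2)^{-k}\sum_{j<s}a_j\omega^j,\qquad\omega=e^{i\pi/s}.$$

The parameter $s$ is common to all weights and may be part of the input. Take $\theta=e^{i\pi/(4s)}$, so that $\omega=\theta^4$ and $\sqrt2=\theta^s+\theta^{7s}$. The minimal polynomial of $\theta$ is the cyclotomic polynomial $\Phi_{8s}$. It is computable in time polynomial in $s$, and $s$ is at most the input size.

Let $K$ be the largest $k$ in the input, and take $\lambda=(\sqrt2)^K$. The weight above becomes

$$(\theta^s+\theta^{7s})^{K-k}\sum_{j<s}a_j\theta^{4j}.$$

Repeated squaring and doubling give a straight-line program of polynomial size for it, even when $k$ and the $a_j$ are written in binary. So the encoding of [1] reduces in polynomial time to that of Section 3, and the upper bounds of Theorems 4.3 and 4.5 apply to it. The lower bound applies as well, since it uses only the weight $1$.
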